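# The sharp learning curve of kernel M-estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the worst-case $L^2$ error of regularized convex M-estimators in a reproducing kernel Hilbert space, for every penalty level and every source exponent $\beta\in(0,2]$. This improves the main theorem of Kalogridis (2026). The effective dimension replaces his spectral complexity in the variance, and the embedding and growth conditions are removed. There are two phase transitions. Below the first, the least-squares rate is lost. Below the second, even median regression with a bounded target can be inconsistent for every deterministic tuning. For Sobolev spaces and Lipschitz losses, we also find the exact rate below smoothness $d/2$, which is slower than minimax.

## 1. Setting and previous results

We observe $n$ i.i.d. copies of $(x,y)$, where $x\sim v$ on a set $X$, $y=f_0(x)+\epsilon$ and $f_0\in L^2(v)$. Let $H$ be a separable RKHS with a bounded measurable kernel $K$. For a convex $\rho:\mathbb R\to\mathbb R$, the estimator is
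$$\hat f=\arg\min_{f\in H}F_n(f),\qquad F_n(f)=P_n\,\rho(y-f(x))+\lambda\|f\|_H^2, \tag{1}$$
where $P_n$ is the empirical mean. Fix subgradients $\psi(t)\in\partial\rho(t)$. We assume the following throughout.

**(L)** There are positive constants $t_0,M,\sigma,\gamma_\pm$ such that, for $s\in\mathbb R$ and $0<|t|\le t_0$,
$$|\psi(s+t)-\psi(s)|\le M,\quad \mathbb E[\psi(\epsilon)|x]=0,\quad \mathbb E[\psi(\epsilon)^2|x]\le\sigma^2,\quad \gamma_-\le\frac{\mathbb E[\psi(\epsilon+t)|x]}{t}\le\gamma_+ .$$

This follows from assumptions (A2)–(A4) of [1]. It covers the quantile, Huber, expectile and square losses.

Write $\|\cdot\|$ for the $L^2(v)$ norm. Let $(\mu_j,\phi_j)$ be the eigenpairs with $\mu_j>0$ of the integral operator of $K$, which we assume is nonzero. Let $K_t$ be the reproducing kernel for the norm $\|u\|_t^2=\|u\|^2+t\|u\|_H^2$. The effective dimension and the spectral complexity are
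$$N(t)=\int K_t(x,x)\,dv=\sum_j\frac{\mu_j}{\mu_j+t},\qquad N_\infty(t)=\sup_xK_t(x,x)=\sup_{u\ne0}\frac{\|u\|_\infty^2}{\|u\|_t^2}.$$
The space $[H]^\beta$ consists of the functions $f=\sum a_j\mu_j^{\beta/2}\phi_j$ with $\|f\|_{[\beta]}^2=\sum a_j^2<\infty$. Hölder's inequality gives
$$\|f\|_{[\beta]}\le\|f\|^{1-\beta}\|f\|_H^\beta\qquad(0<\beta\le1). \tag{2}$$

The standard polynomial conditions, with $0<p\le\alpha\le1$ and $0<\beta\le2$, are

**(P)** $N(t)\le C_*t^{-p}$ and $N_\infty(t)\le C_*t^{-\alpha}$ for all $t>0$, and $\|f_0\|_{[\beta]}^2\le C_*$.

Every bounded kernel allows $\alpha=1$. If $\mu_j\asymp j^{-1/p}$ and the noise is Gaussian, the minimax rate is $n^{-\beta/(\beta+p)}$ [2, 4].

**General losses.** The best result we know of in this generality is Theorem 1 of Kalogridis [1]:
$$\|\hat f-f_0\|^2=O_P\big(\lambda^\beta+N_\infty(\lambda)/n\big).$$
It requires $\beta\le1$, $N_\infty(\lambda)^2/n\to0$, $\lambda^\beta N_\infty(\lambda)\to0$ and, if $\beta<1$, an $L^\infty$ embedding of some $[H]^{\beta'}$ with $\beta'<\beta$. When $N_\infty(t)\asymp t^{-\alpha}$, it gives the rate $n^{-\beta/(\beta+\alpha)}$ for $\alpha<\beta\le1$, and nothing for $\beta\le\alpha$.

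**Particular losses.**

- Least squares with light-tailed noise attains $n^{-\beta/(\beta+p)}$ whenever $\beta+p>\alpha$ [3, 4]. Wang [5] extends this to random features and to weaker moment conditions.
- For $f_0\in H$, capacity-dependent rates are known for self-concordant losses [6], for Lipschitz losses under local Bernstein conditions [7], and for the quantile loss [8].
- Rates for clipped quantile estimators with bounded responses are given in [9].
- Wang and Feng [10] state the rate $n^{-\beta/(\beta+p)}\log^2n$, for $\beta+p\ge1$, for a random-feature version of kernel quantile regression. Theorem 3 below, with $\alpha=1$, shows that the corresponding $L^2$ statement for the exact estimator (1) fails when $\beta<1$.

## 2. New results

Let $f_\lambda$ minimize $\|f-f_0\|^2+\lambda\|f\|_H^2$. Let $A$ be the minimum value and $B=\|f_\lambda-f_0\|^2$. For $\theta\ge1$ put
$$E_\theta=\min\{B,\,A/\theta\}+N(\theta\lambda)/n .$$

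**Theorem 1.** There is $\Lambda\ge1$, depending only on the constants in (L), with the following property. For all $n$, $\lambda>0$, $\delta\in(0,1)$ and $\theta\ge1$ such that $N_\infty(\theta\lambda)E_\theta\le\delta/\Lambda^2$,
$$\mathbb P\big(\|\hat f-f_0\|^2\le4\Lambda^2\theta^2E_\theta/\delta\big)\ge1-\delta .$$

An admissible $\theta$ always exists, since $N_\infty(t)\le\sup_xK(x,x)/t$. Under the hypotheses of [1], $\theta=1$ is eventually admissible, and the bound is $O_P(\lambda^\beta+N(\lambda)/n)$. This contains Theorem 1 of [1], because $N\le N_\infty$.

Now define
$$\kappa=\beta-\frac{(\alpha-\beta)_+}{1+\alpha},\qquad\tau_n=n^{-1/(\alpha+p)},\qquad \mathcal R_n(\lambda)=\lambda^{\kappa}+\frac{\lambda^{-p}}{n}+\frac{\tau_n^{2+\alpha}}{\lambda^2}.$$

**Theorem 2 (the worst-case learning curve).**

(a) Under (L) and (P), for all $n$ and $\lambda\in(0,1]$, we have $\|\hat f-f_0\|^2\le C_\delta\mathcal R_n(\lambda)$ with probability at least $1-\delta$. Here $C_\delta$ depends only on $\delta$ and the constants in (L) and (P).

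(b) Given $(p,\alpha,\beta)$, one can fix the constants in (L) and (P), together with $c>0$ and $n_0$, so that the following holds. For every $n\ge n_0$ and $\lambda\in(0,1]$, some kernel, design, loss, noise and target satisfying (L) and (P) have
$$\mathbb P\big(\|\hat f-f_0\|^2\ge c\,\mathcal R_n(\lambda)\big)\ge1/512 .$$
These examples also satisfy (A1)–(A4) of [1].

Minimizing over $\lambda$ gives the exact worst-case rates.

| Range | Best $\lambda$ | Squared error |
|---|---|---|
| $\alpha\le\beta\le2$ | $n^{-1/(\beta+p)}$ | $n^{-\beta/(\beta+p)}$ |
| $\frac{\alpha}{2+\alpha}<\beta<\alpha$ | $\tau_n^{(1+\alpha)/(1+\beta)}$ | $n^{-\frac{(2+\alpha)\beta-\alpha}{(1+\beta)(\alpha+p)}}$ |
| $\beta\le\frac{\alpha}{2+\alpha}$ | none | does not tend to $0$ |

Both thresholds, $\alpha$ and $\alpha/(2+\alpha)$, come from the exponent $\kappa$. This exponent occurs for every Lipschitz loss, with a fixed kernel.

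**Theorem 3.** Let $\rho$ be Lipschitz, let $\epsilon$ be independent of $x$, and let $0<\beta<\alpha\le1$. There are a bounded kernel and a design with $N_\infty(t)=O(t^{-\alpha})$ and $N(t)=O(t^{-p})$ for every $p\in(0,1]$, and a $\{0,1\}$-valued $f_0\in\bigcap_{\beta'<\beta}[H]^{\beta'}$, such that for all large $n$ and all $\lambda\in(0,1]$,
$$\mathbb P\Big(\|\hat f-f_0\|^2\ge c\max\{\lambda,(\log n/n)^{1/\beta}\}^{\kappa}\Big)\ge\tfrac12 .$$
The same bound holds for a target depending on $(n,\lambda)$ with $\|f_0\|_{[\beta]}\le1$.

If $\beta<\alpha/(2+\alpha)$, then $\kappa<0$, so this lower bound tends to infinity along every sequence $\lambda_n\to0$.

A transition at $\beta=\alpha$ also occurs for ordinary smoothing splines. Let $X=[0,1]^d$, and let $v$ have a density bounded away from $0$ and $\infty$. Let $H=W^{m,2}$ with integer $m>d/2$ and $\|f\|_H^2=\sum_{|k|\le m}\int(\partial^kf)^2dx$. Then one can take $\alpha=p=d/(2m)$ [1, Section 2.1]. Put
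$$\kappa_S=\frac{2\beta}{2+(p-\beta)_+}.$$

**Theorem 4 (Sobolev spaces).** Let $\rho$ be Lipschitz and let $\epsilon$ be independent of $x$.

(a) Let $0<\beta\le2$, $\lambda\le1$ and $n\lambda^p/\log n\to\infty$. Uniformly over $\|f_0\|_{[\beta]}\le1$,
$$\|\hat f-f_0\|^2=O_P(\lambda^{\kappa_S}+\lambda^{-p}/n).$$
For uniformly bounded targets, $\kappa_S$ can be replaced by $\beta$.

(b) Let $\beta\le p$ and $\mathbb E\psi(\epsilon)^2>0$. For all large $n$ and all $\lambda\in(0,1]$, some $f_0$ with $\|f_0\|_{[\beta]}\le1$ has
$$\mathbb P\big(\|\hat f-f_0\|^2\ge c\min\{1,\lambda^{\kappa_S}+\lambda^{-p}/n\}\big)\ge c .$$

For $s=m\beta\le m$ we have $[H]^\beta=W^{s,2}$ [3]. So for $s<d/2$, the best rate of quantile or Huber splines over a ball of $W^{s,2}$ is exactly
$$n^{-2s/\left(2s+d+\frac{d(d-2s)}{4m}\right)} .$$
They attain the minimax rate $n^{-2s/(2s+d)}$ if and only if $s\ge d/2$. For bounded targets they attain that rate for every $s\in(0,m]$, without clipping.

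All our lower bounds concern deterministic $\lambda$. Theorem 2(b) is a worst case over losses as well as kernels, and particular problems can do better.

Below, $c$ and $C$ denote positive constants independent of $n$ and $\lambda$. When $\rho$ is Lipschitz, $L$ is its Lipschitz constant. We use the optimality condition for (1): there are $\hat\psi_i\in\partial\rho(y_i-\hat f(x_i))$ with
$$2\lambda\langle\hat f,u\rangle_H=\frac1n\sum_i\hat\psi_iu(x_i)\qquad(u\in H). \tag{3}$$

## 3. Upper bounds for general kernels

Localization by convexity, with contraction applied to the remainder, is the method of [1]. We add two ingredients. A Lipschitz minorant of the remainder removes all sup-norm conditions on $f_0$. Localizing at a second scale $\theta\lambda$ compensates for the lack of curvature of the loss.

Put $\ell(t)=\min(t^2,|t|)$, a function used for quantile regression in [11], and
$$D(t)=\rho(\epsilon-t)-\rho(\epsilon)+t\psi(\epsilon)=\int_0^t[\psi(\epsilon)-\psi(\epsilon-s)]\,ds .$$
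Define $\tilde D$ by the same integral, with $s$ in the integrand clipped to $[-t_0,t_0]$. Since $\psi$ is monotone, $0\le\tilde D\le D$. By (L), $\tilde D$ is $M$-Lipschitz. Also $|\psi(\epsilon+s)-\psi(\epsilon)|\le2M|s|/t_0$ for $|s|\ge t_0$. Hence, for all $t$,
$$c\,\ell(t)\le\mathbb E[\tilde D(t)|x]\le\mathbb E[D(t)|x]\le Ct^2. \tag{4}$$

For a fixed $f_*\in H$, write $g=f_*-f_0$ and $J(u)=F_n(f_*+u)-F_n(f_*)$. Then $J$ is convex, $J(0)=0$, and $\hat u=\hat f-f_*$ minimizes $J$. Explicitly,
$$J(u)=P_n[D(g+u)-D(g)]-P_n[\psi(\epsilon)u]+2\lambda\langle f_*,u\rangle_H+\lambda\|u\|_H^2. \tag{5}$$

**Lemma 5.** Fix $\tau,R>0$. With probability at least $1-\delta$, every $u$ with $\|u\|_\tau\le R$ satisfies
$$J(u)\ge c_1\!\int\!\ell(u)\,dv+\lambda\|u\|_H^2+2\lambda\langle f_*,u\rangle_H-C_1\Big(\frac{\|g\|^2}{\delta}+R\sqrt{\frac{N(\tau)}{n\delta}}\Big).$$
The constants $c_1\le1$ and $C_1$ depend only on (L).

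*Proof.* With suprema over $\|u\|_\tau\le R$, let
$$Z_1=\sup|P_n[\psi(\epsilon)u]|,\qquad Z_2=\sup\big|(P_n-\mathbb E)[\tilde D(g+u)-\tilde D(g)]\big| .$$
The reproducing property gives $Z_1=R\,\|P_n[\psi(\epsilon)K_\tau(x,\cdot)]\|_\tau$. Hence
$$\mathbb EZ_1^2\le\sigma^2R^2N(\tau)/n. \tag{6}$$
The same computation applies with Rademacher signs in place of $\psi(\epsilon)$. Symmetrization [12, Lemma 2.3.1] and contraction [13, Theorem 4.12] cost factors $2$ and $2M$ in root mean square. Thus $\mathbb EZ_2^2\le16M^2R^2N(\tau)/n$. By (4), $\mathbb EP_nD(g)\le C\|g\|^2$.

Since $\ell(u)\le4\ell(g+u)+4g^2$, (4) also gives
$$P_nD(g+u)\ge P_n[\tilde D(g+u)-\tilde D(g)]\ge c_1\!\int\!\ell(u)\,dv-C\|g\|^2-Z_2 .$$
Insert this in (5), and apply Markov's inequality to $Z_1^2$, $Z_2^2$ and $P_nD(g)$. ∎

**Proof of Theorem 1.** Take $f_*=f_\lambda$, $\tau=\theta\lambda$ and $R=\Lambda\theta\sqrt{E_\theta/\delta}$. Let $\|u\|_\tau=R$. The hypothesis gives $\|u\|_\infty\le R\sqrt{N_\infty(\tau)}\le\theta$. Therefore $\ell(u)\ge u^2/\theta$, and
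$$\int\ell(u)\,dv+\lambda\|u\|_H^2\ge R^2/\theta .$$

The normal equation for $f_\lambda$ is $\lambda\langle f_\lambda,u\rangle_H=-\int gu\,dv$. So $|\lambda\langle f_\lambda,u\rangle_H|\le R\sqrt B$. Cauchy–Schwarz in $H$ bounds the same quantity by $R\sqrt{A/\theta}$. It is therefore at most $R\sqrt{E_\theta}$. Also $\|g\|^2=B\le\theta E_\theta$, since $B\le A$.

By Lemma 5, with probability at least $1-\delta$,
$$\inf_{\|u\|_\tau=R}J(u)\ge\big(c_1\Lambda^2-(2+C_1)\Lambda-C_1\big)\,\theta E_\theta/\delta .$$
This is positive for large $\Lambda$. Convexity then gives $\|\hat u\|_\tau\le R$, so $\|\hat f-f_0\|\le R+\sqrt B\le2R$. ∎

**Proof of Theorem 2(a).** Write $f_0=\sum f_j\phi_j$. Then
$$B=\sum_j\frac{\lambda^2f_j^2}{(\mu_j+\lambda)^2}\le C_*\lambda^\beta,\qquad A=\sum_j\frac{\lambda f_j^2}{\mu_j+\lambda}\le C_*\lambda^\beta\ \text{ if }\beta\le1 .$$
Let
$$\theta_0=\max\{1,\ \lambda^{-(\alpha-\beta)_+/(1+\alpha)},\ \tau_n/\lambda\}.$$
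We claim that $E_{\theta_0}\le2C_*(\theta_0\lambda)^\alpha$. First, $N(\theta_0\lambda)/n\le C_*(\theta_0\lambda)^\alpha$, because $\theta_0\lambda\ge\tau_n$. If $\beta\ge\alpha$, then $B\le C_*\lambda^\alpha$. If $\beta<\alpha$, then $A/\theta_0\le C_*(\theta_0\lambda)^\alpha$, because $\theta_0^{1+\alpha}\ge\lambda^{\beta-\alpha}$. This proves the claim.

For $\theta=k\theta_0$ with $k\ge1$, we have $E_\theta\le E_{\theta_0}$ and so $N_\infty(\theta\lambda)E_\theta\le2C_*^2k^{-\alpha}$. Theorem 1 therefore applies with a large constant $k=k(\delta)$, and bounds the error by $C_\delta\theta_0^2E_{\theta_0}$.

If $\theta_0=1$, this is at most a constant times $\lambda^\beta+\lambda^{-p}/n\le\mathcal R_n(\lambda)$. Otherwise it is at most a constant times $\theta_0^{2+\alpha}\lambda^\alpha$, which equals either $\lambda^\kappa$ or $\tau_n^{2+\alpha}/\lambda^2$. ∎

## 4. Lower bounds for general kernels

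We use countable sets $X$. Suppose that $\|f\|_H^2\ge\sum_xv(x)f(x)^2/\nu_x$ for some positive numbers $\nu_x$. Then
$$K_s(x,x)=\sup_{f\ne0}\frac{f(x)^2}{\|f\|_s^2}\le\frac{\nu_x}{v(x)(\nu_x+s)}.$$
It follows that
$$N(s)\le s^{-p}\sum_x\nu_x^p,\qquad N_\infty(s)\le s^{-\alpha}\sup_x\frac{\nu_x^\alpha}{v(x)}. \tag{7}$$

### Proof of Theorem 3

The penalty will couple pairs of points. Fitting the target at one point of a pair creates a tall spike at the other. The spike is cheap in $L^1$, so a Lipschitz loss does not prevent it, but it is expensive in $L^2$.

*Construction.* Put
$$m_0=\mathbb E\psi(\epsilon+\tfrac12)>0,\quad \xi_0=\min(\tfrac12,\tfrac{m_0}4),\quad \eta=\frac{\xi_0}{8L}\le1,\quad \omega=\frac{1-2^{-\beta}}4 .$$
For each $t\in\{1,\frac12,\frac14,\dots\}$ take two points $a_t,b_t$, and set
$$\Theta_t=t^{-(\alpha-\beta)/(1+\alpha)},\qquad v(a_t)=w_t=\omega t^\beta,\qquad v(b_t)=\eta w_t/\Theta_t .$$
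One further point $o$ carries the remaining mass, which is at least $1/2$. With $\xi_t=f(a_t)$ and $\zeta_t=f(b_t)/\Theta_t$, define
$$\|f\|_H^2=v(o)f(o)^2+\sum_t\frac{w_t}{t}\big[(\xi_t-\zeta_t)^2+\zeta_t^2\big].$$

The bracket is at least $(\xi_t^2+\zeta_t^2)/3$. So (7) applies with
$$\nu_o=1,\qquad \nu_{a_t}=3t,\qquad \nu_{b_t}=3\eta t\Theta_t=3\eta\,t^{(1+\beta)/(1+\alpha)}.$$
The sum $\sum\nu_x^p$ is finite for every $p>0$. The ratio $\nu_x^\alpha/v(x)$ is bounded, because $\beta<\alpha$ and $\Theta_t^{1+\alpha}t^{\alpha-\beta}=1$. Hence $K(x,x)\le\nu_x/v(x)$ is bounded too.

By (2), $\|1_{a_t}\|_{[\beta']}^2\le\omega t^{\beta-\beta'}$. The integral operator is block diagonal, so $f_0=\sum_t1_{a_t}$ lies in $[H]^{\beta'}$ for all $\beta'<\beta$. Also $\|1_{a_t}\|_{[\beta]}\le1$.

*Analysis.* Let $t$ be the smallest dyadic number that is at least $\max\{\lambda,(\log n/n)^{1/\beta}\}$, and drop the subscript $t$. We use only that $f_0(a)=1$ and $f_0(b)=0$, so the argument also covers the target $1_a$.

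Let $\xi,\zeta$ be the coordinates of $\hat f$, and let $n_b$ be the number of design points at $b$. Equation (3) gives
$$|2\zeta-\xi|\le\Delta:=\frac{Lt\Theta n_b}{2\lambda wn},\qquad \frac1{nw}\sum_{x_i=a}\hat\psi_i=\frac{2\lambda}t(\xi-\zeta)\le\frac\lambda t(\xi+\Delta). \tag{8}$$

If $t<2\lambda$, then $\mathbb E\Delta\le L\eta=\xi_0/8$, so $\mathbb P(\Delta>\xi_0/2)\le1/4$. Otherwise $t<2(\log n/n)^{1/\beta}$, and $\mathbb P(\Delta>0)\le nv(b)\le2\log n/\Theta\to0$.

Since $nw\ge\omega\log n$, Chebyshev's inequality gives
$$\frac1{nw}\sum_{x_i=a}\psi(\epsilon_i+\tfrac12)\ge m_0/2$$
with probability tending to one. For large $n$, this inequality and $\Delta\le\xi_0/2$ hold together with probability at least $1/2$.

On that event, suppose that $\xi<\xi_0$. Then $\hat\psi_i\ge\psi(\epsilon_i+\frac12)$ whenever $x_i=a$. Since $\lambda\le t$, (8) gives $m_0/2\le3\xi_0/2\le3m_0/8$, a contradiction. Hence $\xi\ge\xi_0$ and $\zeta\ge\xi_0/4$. Therefore
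$$\|\hat f-f_0\|^2\ge v(b)\Theta^2\zeta^2\ge c\,t^\beta\Theta=c\,t^\kappa.\qquad∎$$

### Proof of Theorem 2(b)

It suffices to match the largest of the three terms of $\mathcal R_n(\lambda)$.

*The first term is largest.* Use the Huber loss $\psi(s)=\max\{-1,\min(s,1)\}$ and zero noise.

If $\beta\ge\alpha$, let $X$ be a single point, with $K=\lambda$ and $f_0=\lambda^{\beta/2}$. Then (P) holds with $C_*=1$, and $\hat f=f_0/3$.

If $\beta<\alpha$, the inequality $\lambda^\kappa\ge\tau_n^{2+\alpha}/\lambda^2$ says that $\lambda\ge\tau_n^{(1+\alpha)/(1+\beta)}$. This exceeds $(\log n/n)^{1/\beta}$ for large $n$, so Theorem 3 applies. Its proof is unchanged if we keep only the relevant pair and move all other mass to $o$. Thus $X$ can be finite.

*The second or third term is largest.* Put
$$t=\max(\lambda,\tau_n),\quad k=\lfloor t^{-p}\rfloor,\quad w=t^\alpha/2,\quad \zeta=(nt^{\alpha+p})^{-1/2}\le1,\quad u_0=\zeta t/\lambda,\quad T=8\sqrt{nkw}.$$
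We have $nw\ge1/2$ and $k\ge nw\zeta^2$. Hence $T>5$, $T^2\ge64nw$ and $T\ge8nw\zeta$. Since $t=\lambda$ or $\zeta=1$, we also have $\min(1,u_0)=\zeta$.

Let $X=\{o,1,\dots,k\}$, with $v(j)=w$ for $1\le j\le k$, and
$$\|f\|_H^2=v(o)f(o)^2+\frac wt\sum_{j=1}^kf(j)^2 .$$
Take $f_0=0$. By (7), (P) holds with $C_*=2$.

Let $\psi(s)=\max\{-1,\min(s,T)\}$. Let $\epsilon$ equal $z=T+u_0+1$ with probability $q=1/(1+T^2)$, and $-1/T$ otherwise. Then $\mathbb E\psi(\epsilon)^2=1$, and $\mathbb E\psi(\epsilon+s)=(1-q)s$ for $|s|\le1/2$. So (L) holds with absolute constants.

Call an index $i$ an outlier if $x_i\ne o$ and $\epsilon_i=z$. Consider the event that there is exactly one outlier $i$, and that at most $2nw$ other design points equal $x_i$. We have $1/128\le nkwq\le1/64$. By the union bound and Markov's inequality, the event has probability at least
$$nkwq\,(1-\tfrac1{64}-\tfrac12)\ge1/512 .$$

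The objective separates over the points of $X$. On this event, the derivative of $-nF_n$ in the coordinate $f(x_i)$, evaluated at $u_0$, is at least
$$\psi(z-u_0)-2nw(1/T+\zeta)-2nw\zeta\ge T-T/32-T/2>0 .$$
Thus $\hat f(x_i)\ge u_0$, and
$$\|\hat f\|^2\ge wu_0^2=\frac{t^{2-p}}{2n\lambda^2}=\frac12\max\Big\{\frac{\lambda^{-p}}n,\frac{\tau_n^{2+\alpha}}{\lambda^2}\Big\}.\qquad∎$$

*Remark.* If $\lambda\ge\exp(-\tau_n^{-p})$, the last example works with one fixed loss. Take $\psi(s)=\max(-1,s)$ for $s\le1$, $\psi(s)=1+\log s$ for $s>1$, and $z=e^{T-1}$. Then $u_0\le z/2$, so $\psi(z-u_0)\ge T-1$, which suffices.

## 5. Sobolev spaces

Write $|u|_{j,V}^2=\sum_{|k|=j}\int_V(\partial^ku)^2dx$. On a cube $V$ of side $s\le1$, the Bramble–Hilbert lemma and the Sobolev inequality [14, Chapter 4] give, by scaling,
$$\inf_{\deg q<m}\|u-q\|_{L^\infty(V)}\le Cs^{m-d/2}|u|_{m,V}, \tag{9}$$
$$\|u\|_{L^\infty(V)}+\sum_{j\le m}s^{j-d/2}|u|_{j,V}\le C\Big(s^{-d}\!\int_V|u|\,dx+s^{m-d/2}|u|_{m,V}\Big). \tag{10}$$

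Let $h$ be the largest dyadic number with $h^{2m}\le\lambda$. A *cell* is a dyadic cube $Q\subset X$ of side $h$, so that $|Q|\asymp\lambda^p$. Given $f_*$ and $g=f_*-f_0$, let $G$ be the function equal to $P_n[|g|1_Q]/|Q|$ on each cell $Q$, and to zero outside $X$. Let $\mathcal M$ be the Hardy–Littlewood maximal operator over centred cubes. It is bounded on $L^2$.

The key step is a pointwise bound on the estimator. Its proof adapts the cut-off and slicing technique of De Giorgi from the calculus of variations.

**Lemma 6.** Suppose that $n\lambda^p/\log n\to\infty$. There are constants $\eta,C_0>0$ and an event of probability tending to one, not depending on $f_0$ or $f_*$, on which the following holds. If $2\lambda\langle f_*,u\rangle_H=\int bu\,dv$ for all $u\in H$, with $\|b\|_\infty\le\eta$, then
$$|\hat f-f_*|\le C_0(1+\mathcal MG)\quad\text{on }X .$$

*Proof. Step 1: coercivity on cells.* Let
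$$\Phi_Q(u)=|Q|^{-1}P_n\big[1_Q(\rho(\epsilon-u)-\rho(\epsilon))\big].$$
By Bernstein's inequality, $P_n(Q)\le C|Q|$ except with probability $e^{-cn|Q|}$. In that case $\Phi_Q$ is $C_2$-Lipschitz on $L^\infty(Q)$.

Consider the polynomials $q$ of degree less than $m$ with $\|q\|_{L^\infty(Q)}=1$. By (4) and the equivalence of norms on polynomials, $\mathbb E\Phi_Q(q)\ge3c_2$ for some $c_2>0$. These polynomials have a $(c_2/C_2)$-net of bounded size. By Bernstein's inequality, $\Phi_Q\ge2c_2$ on the net except with probability $Ce^{-cn|Q|}$. With probability tending to one, all these events hold for all cells. We work on that event.

Then $\Phi_Q(q)\ge c_2$ for all such $q$. Since $\Phi_Q$ is convex and Lipschitz with $\Phi_Q(0)=0$, we get $\Phi_Q(q)\ge c_2\|q\|_{L^\infty(Q)}-C$ for every polynomial of degree less than $m$. By (9), $h^{2m}\le\lambda$ and Young's inequality,
$$|Q|\Phi_Q(u)\ge c_2|Q|\,\|u\|_{L^\infty(Q)}-C|Q|-\tfrac\lambda2|u|_{m,Q}^2\qquad(u\in H).$$

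For a union of cells $S$, define
$$W_S(u)=\sum_{Q\subset S}|Q|\,\|u\|_{L^\infty(Q)}+\lambda\|u\|_{W^{m,2}(S)}^2,$$
$$J_S(u)=P_n\big[1_S(\rho(\epsilon-g-u)-\rho(\epsilon-g))\big]+\int_Sbu\,dv+\lambda\|u\|_{W^{m,2}(S)}^2 .$$
Both are additive in $S$, and $J_X=J$. Deleting $g$ changes the first term of $J_S$ by at most $2L\int_SG\,dx$. So, for small $\eta$,
$$cW_S(u)-C\int_S(1+G)\,dx\le J_S(u)\le CW_S(u). \tag{11}$$

*Step 2: a recursion over scales.* Fix $z\in X$ and put $a=1+\mathcal MG(z)$. Let $Q_r\ni z$ be nested dyadic cubes of side $r\in[h,1]$, and let $sQ_r$ denote the concentric dilate by a factor $s$. Set
$$U_r=X\cap3Q_r,\qquad e(r)=r^{-d}W_{U_r}(\hat u).$$
Since $J(\hat u)\le0$, (11) gives $e(1)\le C_3a$.

Let $k$ be a power of two and let $kh\le r\le1/2$. The sets $I_j=X\cap(3+2j/k)Q_r$, for $0\le j\le k$, lie between $U_r$ and $U_{2r}$. They are unions of dyadic cubes of side $r/k$. By pigeonhole, some layer $S=I_j\setminus I_{j-1}$ has $W_S(\hat u)\le W_{U_{2r}}(\hat u)/k$.

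Choose a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $I_{j-1}$ and to $1$ on $X\setminus I_j$, with $|\nabla^i\chi|\le C(k/r)^i$ for $i\le m$. The inequality $J(\hat u)\le J(\chi\hat u)$ reduces to $J_{I_j}(\hat u)\le J_S(\chi\hat u)$. By (11),
$$W_{U_r}(\hat u)\le Cr^da+CW_S(\chi\hat u).$$
Apply the Leibniz rule and (10) on each dyadic cube of side $r/k$ in $S$, and sum. This gives
$$W_S(\chi\hat u)\le CW_S(\hat u)+C\lambda(k/r)^{2m+d}W_S(\hat u)^2 .$$
Enlarging $C_3$, independently of $k$, we obtain
$$e(r)\le C_3a+\frac{C_3}k\,e(2r)+C(k)\,\lambda r^{-2m}e(2r)^2. \tag{12}$$

*Step 3: iteration.* Fix $k\ge4C_3$. Choose $C_4\ge\max\{k^{2m},8C_3C(k)\}$. Suppose that $r^{2m}\ge C_4\lambda a$. Then $r\ge kh$, and (12) shows that $e(2r)\le2C_3a$ implies $e(r)\le2C_3a$.

Let $r_*$ be the smallest dyadic $r\le1$ with $r^{2m}\ge C_4\lambda a$, or $r_*=1$ if there is none. By induction, $e(r_*)\le2C_3a$. Also $r_*^{2m}\le4^mC_4\lambda a$. Applying (10) on $Q_{r_*}$ gives
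$$|\hat u(z)|\le Ce(r_*)+Cr_*^m\sqrt{e(r_*)/\lambda}\le C_0a.\qquad∎$$

### Proof of Theorem 4(a)

Write $f_0=\sum a_j\mu_j^{\beta/2}\phi_j$. Put $\mu=C'\lambda^{2/(2+(p-\beta)_+)}$ with $C'\ge1$, so that $\mu\ge\lambda$. Let
$$f_*=\sum_{\mu_j\ge\mu}a_j\mu_j^{\beta/2}\phi_j,\qquad b=2\lambda\sum_{\mu_j\ge\mu}a_j\mu_j^{\beta/2-1}\phi_j .$$
Then $2\lambda\langle f_*,u\rangle_H=\int bu\,dv$. We have $\|g\|\le\mu^{\beta/2}$ and $\|b\|\le2\lambda\mu^{\beta/2-1}\le2\mu^{\beta/2}$. Moreover, if $C'$ is large,
$$\|b\|_\infty\le\sqrt{2N_\infty(\mu)}\,\|b\|\le C\lambda\mu^{-(2+p-\beta)/2}\le\eta .$$

By Lemma 6, $|\hat u|\le C_0+F$ with $F=C_0\mathcal MG$, where we may assume $C_0\ge1$. Since $n|Q|\ge1$ for large $n$,
$$\mathbb E\int G^2dx\le\sum_Q\frac1{|Q|}\Big[\Big(\int_Q|g|\,dv\Big)^2+\frac1n\int_Qg^2dv\Big]\le C\|g\|^2 .$$
Put $E=\mu^\beta+\lambda^{-p}/n$. Then $\|F\|^2\le CE/\delta$ with probability at least $1-\delta$.

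Let $R=\Lambda\sqrt{E/\delta}$, and suppose that $\|\hat u\|_\lambda>R$. The function $u=R\hat u/\|\hat u\|_\lambda$ has $J(u)\le0$ by convexity. It also satisfies $|u|\le C_0+F$. Splitting according to whether $|u|\le2C_0$ gives $u^2\le2C_0\ell(u)+4F^2$. Lemma 5 with $\tau=\lambda$ now yields
$$0\ge cR^2-CE/\delta-CR\sqrt{E/\delta}.$$
This is false for a large constant $\Lambda$. Hence $\|\hat f-f_0\|^2\le CE/\delta$ with probability at least $1-2\delta-o(1)$. Finally, $\mu^\beta\asymp\lambda^{\kappa_S}$.

If $f_0$ is bounded, first apply Lemma 6 with $f_*=0$. Then $G\le C\|f_0\|_\infty$, so $\|\hat f\|_\infty\le C$. Now take $f_*=f_\lambda$, for which $b=-2g$ and $\|g\|^2\le\lambda^\beta$. We have $|\hat u|\le C+|g|$. The preceding paragraph then applies with $F=|g|$ and $E=\lambda^\beta+\lambda^{-p}/n$. ∎

### Proof of Theorem 4(b)

Fix a nonzero $\varphi\in C_c^\infty((0,1)^d)$. It suffices to obtain the bounds $c\lambda^{\kappa_S}$ and $c\min(1,\lambda^{-p}/n)$ separately.

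*Bias.* For $r\le1$ let $f_0(x)=c_0r^{m\beta-d/2}\varphi(x/r)$. By (2), $\|f_0\|_{[\beta]}\le1$ for small $c_0$. By (3) and Markov's inequality, with probability at least $1/2$,
$$2\lambda\langle\hat f,f_0\rangle_H\le LP_n|f_0|\le Cr^{m\beta+d/2}.$$
Integration by parts gives $|\langle u,f_0\rangle_H|\le Cr^{m\beta-2m}\|u\|$ for $u\in H$. Therefore
$$cr^{2m\beta-2m}\le\|f_0\|_H^2\le C\lambda^{-1}r^{m\beta+d/2}+Cr^{m\beta-2m}\|\hat f-f_0\| .$$
Take $r^{m(2+p-\beta)}=c'\lambda$ with $c'$ small. The first term on the right is then absorbed by the left side, and $\|\hat f-f_0\|^2\ge cr^{2m\beta}\ge c\lambda^{\kappa_S}$.

*Variance when $n\lambda^p\ge1$.* Take $f_0=f_*=0$. Let $k\asymp\lambda^{-p}$ be the number of cells, and put $V=k/n$. Let $\varphi_Q$ be $\varphi$ translated and dilated to $Q$. Set $S_Q=P_n[\psi(\epsilon)\varphi_Q]$ and $S=\sum_Q|S_Q|$.

Since $\psi$ is bounded and $k\le Cn$, we have $\mathbb ES_Q^2\asymp(nk)^{-1}$ and $\mathbb ES_Q^4\le C(nk)^{-2}$. Hence $\mathbb ES\ge c\sqrt V$ and $\mathbb ES^2\le CV$. By the Paley–Zygmund inequality, $S\ge c\sqrt V$ with probability at least some $c_5>0$.

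Test (5) with $u=\varepsilon\sqrt V\sum_Q\operatorname{sign}(S_Q)\varphi_Q$. This gives $J(\hat f)\le-\varepsilon\sqrt VS+Y$, where
$$Y=\sum_QP_n\big[D(\varepsilon\sqrt V\varphi_Q)+D(-\varepsilon\sqrt V\varphi_Q)\big]+\lambda\|u\|_H^2 .$$
By (4) and $\lambda\asymp h^{2m}$, we have $\mathbb EY\le C\varepsilon^2V$. For a small fixed $\varepsilon$, it follows that $J(\hat f)\le-c_6V$ with probability at least $c_5/2$.

In the other direction, let $Z=\sup\{|P_n[\psi(\epsilon)u]|:\|u\|_{s\lambda}\le1\}$ for $s\in(0,1)$. Since $D\ge0$,
$$J(\hat f)\ge\lambda\|\hat f\|_H^2-Z\big(\|\hat f\|+\sqrt{s\lambda}\,\|\hat f\|_H\big)\ge-Z\|\hat f\|-sZ^2/4 .$$
By (6), $Z^2\le Cs^{-p}V$ with probability at least $1-c_5/4$. As $p<1$, we can fix $s$ so small that $sZ^2/4\le c_6V/2$ on this event. Thus $\|\hat f\|^2\ge cV$ with probability at least $c_5/4$.

*Variance when $n\lambda^p<1$.* Again take $f_0=0$. By (L),
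$$\mathbb E\psi(\epsilon-t)_+\ge\mathbb E\psi(\epsilon)_+-\gamma_+t>0$$
for small $t>0$. So there is $c_7>0$ with $\mathbb P(\psi(\epsilon-c_7)\ge c_7)>0$.

Partition $X$ into dyadic cubes of side $r\asymp n^{-1/d}$. Call a cube *good* if it contains exactly one design point $x_i$, that point lies in its middle third, and $\psi(\epsilon_i-c_7)\ge c_7$. For large $n$, each cube is good with probability at least $c$. Hence, with probability at least $c/2$, a fraction at least $c/2$ of the cubes are good. In a good cube, monotonicity gives
$$\max\{\hat f(x_i),\hat\psi_i\}\ge c_7 .$$

Rescale a good cube to the unit cube $\Omega$, with middle third $\Omega'$. Let $\tilde f$ and $\tilde x$ be the images of $\hat f$ and $x_i$. By (3), $\mathcal L\tilde f=s\,\delta_{\tilde x}$ in the interior of $\Omega$, where
$$\mathcal L=\sum_{|k|\le m}(-1)^{|k|}r^{2(m-|k|)}\partial^{2k},\qquad s=\frac{r^{2m-d}}{2n\lambda}\hat\psi_i .$$
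Since $n\lambda^p<1$, we have $|s|\ge c|\hat\psi_i|$. Testing the equation with a fixed bump equal to $1$ on $\Omega'$ gives $|s|\le C\|\tilde f\|_{L^2(\Omega)}$.

The interior elliptic estimate [15, §5.11] states that
$$\|\tilde f\|_{W^{m,2}(\Omega')}\le C\big(\|\mathcal L\tilde f\|_{W^{-m,2}(\Omega)}+\|\tilde f\|_{L^2(\Omega)}\big).$$
The constant is uniform in $r\le1$, because the principal part of $\mathcal L$ is fixed and its other coefficients are bounded constants. As $m>d/2$, the Sobolev inequality gives $|\tilde f(\tilde x)|\le C(|s|+\|\tilde f\|_{L^2(\Omega)})$.

Combining these bounds gives $\|\tilde f\|_{L^2(\Omega)}\ge c$. Summing over the good cubes gives $\|\hat f\|^2\ge c$. ∎
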